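\documentclass[onecolumn]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\eq}{\triangleq}
\newcommand{\A}{\mathcal{A}}
\newcommand{\x}{\boldsymbol{x}}
\newcommand{\y}{\boldsymbol{y}}
\newcommand{\z}{\boldsymbol{z}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corol}{Corollary}
\newtheorem*{mainA}{Theorem \ref{th::list}}
\newtheorem*{mainC}{Corollary \ref{cr::A}}
\newtheorem*{mainB}{Theorem \ref{th::B}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{exmp}{Example}
\newtheorem{remark}{Remark}

\begin{document}

\title{A Short Proof of the Upper Bound for\\ List-Decoding and Separable Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $q$-ary code is a \emph{list-decoding $(s,L,q)$-code} if no $s$ codewords cover $L$ other codewords. D'yachkov, Polyanskii, Vorobyev and Shchukin proved that the rate of such codes is at most $\frac{L}{s+L-1}\ln q$, confirming a conjecture of Shchukin, and deduced an upper bound for separable codes. We prove this theorem by one short induction. The argument works directly at every length $N$ and gives the sharper bound $(s+L-1)\,q^{\lceil LN/(s+L-1)\rceil}$ on the size of the code. We also give a short self-contained proof of their upper bound for an arbitrary symmetric multiple-access channel.
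\end{abstract}

\section{Introduction}

\IEEEPARstart{W}{e} consider codes for two noiseless multiple-access channels (MACs) of Chang and Wolf~\cite{cw81}. In both channels, $s$ users simultaneously send $q$-ary symbols. The output of the $A$--MAC is the set of the symbols sent, and the output of the $B$--MAC is their multiset. A code is called
\begin{itemize}
\item \emph{$s$-separable} for a given channel if the sequence of outputs determines which $s$ codewords were sent;
\item a \emph{list-decoding $(s,L,q)$-code} if, whichever $s$ codewords are sent over the $A$--MAC, fewer than $L$ other codewords are consistent with the outputs.
\end{itemize}
The corresponding rates are denoted by $R^{(A)}(s,q)$, $R^{(B)}(s,q)$ and $R(s,L,q)$. Our subject is the following result of D'yachkov, Polyanskii, Vorobyev and Shchukin~\cite[Theorem~5]{dpvs}:
\begin{equation}\label{main}
R(s,L,q)\le\frac{L}{s+L-1}\,\ln q,\qquad s\ge2,\quad L\ge1,\quad q\ge2.
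\end{equation}

\subsection{Related Work}

For $L=1$, list-decoding codes are the frameproof codes of Boneh and Shaw~\cite{bs98}. Their size is at most $s\,q^{\lceil N/s\rceil}$; see~\cite{ssw01,b03} for this bound and its refinements. The standard proof splits the coordinates into $s$ blocks and discards the codewords that are determined by one block. Any remaining codeword is then covered block by block.

For general $L$, Shchukin~\cite{sh16} showed that $R(s,L,q)\ge\frac{L}{s+L-1}\ln q\,(1+o(1))$ as $q\to\infty$, and conjectured that this is tight. The proof of~\eqref{main} in~\cite{dpvs}, which is the only one we know, has four stages:
\begin{enumerate}
\item a count of the codewords that are rare on some cyclic interval of coordinates;
\item the construction of a chain of $L$ overlapping codewords, none of them rare, by bounding the number of starting points from which a greedy search fails;
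\item the covering of this chain when $N=s+L-1$, by cutting a sequence of $sL$ symbols into $s$ pieces;
\item the reduction of an arbitrary length to $N=s+L-1$, by enlarging the alphabet.
\end{enumerate}
It bounds the size of the code by
\begin{equation}\label{old}
(s+L-1)\,L\,2^L\Big(\sum_{k=0}^{L-1}k!\Big)\,q^{L\lceil N/(s+L-1)\rceil}.
\end{equation}

The same expression occurs as the threshold rate for zero-error list recovery over large alphabets, with input lists of size $s$ and an output list of size $s+L-1$; see~\cite{gst21} and~\cite{bcpz26}. In that problem the input lists are arbitrary and need not come from $s$ codewords. The codes therefore form a subclass of ours, and upper bounds for them do not give~\eqref{main}.

Our proof replaces all four stages by a single induction. It takes two ideas from earlier work. Discarding at most one codeword for each projection is a variant of the frameproof argument above. The configuration that the induction produces, a chain of $L$ codewords with $s$ covering codewords attached, is of the kind introduced in~\cite{dpvs}; its shape also resembles the balanced rooted trees of Bukh and Conlon~\cite{bc18}. The new ingredient is the induction hypothesis, which makes it unnecessary to describe the chain, to search for it, or to cover it afterwards.

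\subsection{Outline}

Section~\ref{Statement} contains the definitions. In Section~\ref{LDC}, we prove~\eqref{main} together with its consequence for the $A$--MAC~\cite[Corollary~1]{dpvs}. Section~\ref{CUB} is an independent supplement, which gives a direct proof of the remaining new upper bound of that paper~\cite[Theorem~1]{dpvs}. The random coding lower bounds of~\cite{dpvs} are not revisited. None of our proofs relies on a cited result.

We obtain the three upper bounds in the following finite forms, where $t$ is the size of a $q$-ary code and $N$ is its length.

\begin{mainA}
Any list-decoding $(s,L,q)$-code satisfies $t\le(s+L-1)\,q^{\lceil LN/(s+L-1)\rceil}$.
\end{mainA}

\begin{mainC}
Any $s$-separable code for the $A$--MAC satisfies $t\le s\,q^{\lceil 2N/s\rceil}$.
\end{mainC}

\begin{mainB}
Any $s$-separable code of size $t\ge2s$ for a symmetric MAC satisfies $t\le2\,q^{\lceil(k+1)N/(2k+1)\rceil}$, where $k=\lfloor s/2\rfloor$.
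\end{mainB}

\section{Statement of the Problem}\label{Statement}

\subsection{Notations}

Put $[N]\eq\{1,\ldots,N\}$ and $\A_q\eq\{0,\ldots,q-1\}$, where $N\ge1$ and $q\ge2$. A \emph{code} $X$ of length $N$ and size $t=|X|$ is an indexed family of $t$ \emph{codewords} $\x=(x_1,\ldots,x_N)\in\A_q^N$. Codewords with different indexes count as different members of $X$, even if they are equal as words. The \emph{projection} of $\x$ on $I\subseteq[N]$ is $(x_i)_{i\in I}$.

A set $Y$ of codewords \emph{covers $\x$ on} $V\subseteq[N]$ if for every $i\in V$ there is $\y\in Y$ with $y_i=x_i$. When $V=[N]$, we say that $Y$ \emph{covers} $\x$. Covering is transitive: if $Y$ covers every member of $Y'$ and $Y'$ covers $\x$, then $Y$ covers $\x$.

\subsection{List-Decoding and Separable Codes}

\begin{definition}[\cite{sh16}]
Let $s,L\ge1$. A code $X$ is a \emph{list-decoding $(s,L,q)$-code} if every set $Y\subseteq X$ of size $s$ covers at most $L-1$ codewords of $X\setminus Y$.
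\end{definition}

A \emph{symmetric $f$--MAC} is given by a function $f$ on $\A_q^s$ that depends only on the multiset of its arguments. The $A$--MAC and the $B$--MAC are examples. The \emph{output} of a set of $s$ codewords is the word of length $N$ obtained by applying $f$ in each coordinate.

\begin{definition}
A code is \emph{$s$-separable} for the $f$--MAC if different sets of $s$ codewords have different outputs.
\end{definition}

For each of these classes, the \emph{rate} is $\varlimsup_{N\to\infty}N^{-1}\ln t(N)$, where $t(N)$ is the largest size of a code of length $N$ in the class. We write $R(s,L,q)$ for list-decoding codes and $R^{(f)}(s,q)$ for separable codes.

\section{Upper Bounds on the Rates $R(s,L,q)$ and $R^{(A)}(s,q)$}\label{LDC}

The main result is

\begin{theorem}\label{th::list}
For any $s\ge1$, $L\ge1$ and $q\ge2$, the size $t$ of a list-decoding $(s,L,q)$-code of length $N$ satisfies
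\begin{equation}\label{new}
t\le(s+L-1)\,q^{\lceil LN/(s+L-1)\rceil}.
\end{equation}
In particular, $R(s,L,q)\le\frac{L}{s+L-1}\ln q$.
\end{theorem}

If a set $Y$ of $s-1$ codewords covers two other codewords $\x$ and $\x'$, then $Y\cup\{\x\}$ and $Y\cup\{\x'\}$ have the same output in the $A$--MAC. Thus, as observed in~\cite{dpvs}, an $s$-separable code for the $A$--MAC is a list-decoding $(s-1,2,q)$-code, and Theorem~\ref{th::list} yields

\begin{corol}\label{cr::A}
For any $s\ge2$ and $q\ge2$, an $s$-separable code of length $N$ for the $A$--MAC has size at most $s\,q^{\lceil2N/s\rceil}$. In particular, $R^{(A)}(s,q)\le\frac2s\ln q$.
\end{corol}

The idea of the proof is that all symbols still to be covered lie in one codeword $\x$, on a set $V$ of coordinates. At the cost of $q^m$ codewords, we can give $\x$ a twin that agrees with it on $m$ prescribed coordinates. If $V$ is large, the twin serves as a covering codeword, and $V$ loses $m$ elements. If $V$ is small, the twin serves as one more covered codeword and carries all of $V$, which gains $N-m$ elements. Inequality~\eqref{budget} says that the losses outweigh the gains.

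\begin{lemma}\label{lem}
Let $1\le m\le N$, and let integers $a,b\ge0$ and a set $V\subseteq[N]$ satisfy
\begin{equation}\label{budget}
|V|+b\,(N-m)\le a\,m.
\end{equation}
Then any code $X$ with $|X|>(a+b)\,q^m$ contains disjoint subsets $\{\x\}$, $Y$, $Z$, with $|Y|=a$ and $|Z|=b$, such that
\begin{enumerate}
\item[(i)] $Y$ covers $\x$ on $V$;
\item[(ii)] $Y\cup\{\x\}$ covers every codeword of $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem}]
We use induction on $a+b$. If $a=b=0$, then $V=\varnothing$ and any $\x\in X$ will do.

Let $a+b\ge1$. Choose a set $I$ of $m$ coordinates, with $I\subseteq V$ if $|V|\ge m$ and $I\supseteq V$ otherwise. For each projection on $I$ that occurs in $X$, remove one codeword having this projection. The remaining code $X'$ has more than $(a+b-1)\,q^m$ codewords, and each of them agrees on $I$ with a removed codeword, which we call its \emph{twin}. Twins lie outside $X'$, so the sets constructed below are disjoint.

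\emph{Case 1: $|V|\ge m$ or $b=0$.} Here $a\ge1$, and $(a-1,\,b,\,V\setminus I)$ satisfies~\eqref{budget}. Indeed, if $|V|\ge m$ then both sides decrease by $m$, and otherwise the left side becomes zero. Take the corresponding $\x$, $Y'$, $Z$ in $X'$, and form $Y$ by adding the twin of $\x$ to $Y'$. The twin covers $\x$ on $I$, which gives~(i), and (ii) is inherited.

\emph{Case 2: $|V|<m$ and $b\ge1$.} Since $V\subseteq I$, the triple $(a,\,b-1,\,V\cup([N]\setminus I))$ satisfies~\eqref{budget}, with both sides unchanged. Take the corresponding $\x'$, $Y$, $Z'$ in $X'$. Let $\x$ be the twin of $\x'$, and put $Z\eq Z'\cup\{\x'\}$. The set $Y$ covers $\x'$ on $V$, where $\x$ and $\x'$ agree, which gives~(i). Moreover, $\x'$ is covered by $\x$ on $I$ and by $Y$ outside $I$. Hence $Y\cup\{\x\}$ covers $\x'$, and by transitivity it covers every codeword of $Z'$. This gives~(ii).
\end{proof}

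\begin{proof}[Proof of Theorem~\ref{th::list}]
Put $m\eq\lceil LN/(s+L-1)\rceil\le N$, $a\eq s$, $b\eq L-1$ and $V\eq[N]$. Condition~\eqref{budget} reads $LN\le(s+L-1)\,m$, which holds. If $t>(s+L-1)\,q^m$, then Lemma~\ref{lem} gives a set $Y$ of $s$ codewords that covers $\x$, and hence all $L$ codewords of $Z\cup\{\x\}$. This is impossible in a list-decoding $(s,L,q)$-code.
\end{proof}

\begin{exmp}
Let $s=L=3$ and $N=5$, so that $m=3$. The induction may use the sets
$$
I=\{1,2,3\},\quad\{1,4,5\},\quad\{2,3,4\},\quad\{1,2,5\},\quad\{3,4,5\},
$$
in Cases $1,2,1,2,1$, respectively. In any code with more than $5q^3$ codewords, it finds six codewords of the following form, where $*$ is an arbitrary symbol:
$$
\begin{array}{lccccc@{\qquad\qquad}lccccc}
\x:  &\alpha_1&\gamma_2&\gamma_3&\beta_4 &\alpha_5 & \y:  &\alpha_1&\gamma_2&\gamma_3&*&*\\
\z:  &\alpha_1&\alpha_2&\beta_3 &\beta_4 &\alpha_5 & \y': &*&\alpha_2&\beta_3&\beta_4&*\\
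\z': &\alpha_1&\alpha_2&\alpha_3&\alpha_4&\alpha_5 & \y'':&*&*&\alpha_3&\alpha_4&\alpha_5
\end{array}
$$
The three codewords on the right cover the three on the left.
\end{exmp}

\begin{remark}
Bound~\eqref{new} is smaller than~\eqref{old} for all values of the parameters. For $L=1$, it is the frameproof bound $s\,q^{\lceil N/s\rceil}$.
\end{remark}

\section{Upper Bound for the Symmetric MAC}\label{CUB}

In~\cite[Theorem~1]{dpvs}, a separable code is viewed as a bipartite graph without short cycles, and an extremal theorem of Naor and Verstra\"ete~\cite{nv05} is applied, separately for odd and even $s$. We keep this graph. Since it has no short cycles of any length, the classical count of walks behind the Moore bound (cf.~\cite{h02}) is enough, and it handles both parities at once.

\begin{theorem}\label{th::B}
Let $s\ge2$, $q\ge2$ and $k\eq\lfloor s/2\rfloor$. If a code of length $N$ and size $t\ge2s$ is $s$-separable for a symmetric $f$--MAC, then $t\le2\,q^{\lceil(k+1)N/(2k+1)\rceil}$. In particular,
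$$
R^{(f)}(s,q)\le\frac{k+1}{2k+1}\,\ln q=
\begin{cases}
\frac{s+1}{2s}\ln q,&\text{$s$ odd},\\[2pt]
\frac{s+2}{2(s+1)}\ln q,&\text{$s$ even}.
\end{cases}
$$
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th::B}]
Put $m\eq\lceil(k+1)N/(2k+1)\rceil$ and $D\eq q^{2m-N}$. Regard each codeword as an edge of a bipartite multigraph, joining its prefix of length $N-m$ to its suffix of length $m$.

Suppose that there is a cycle of length $2\ell\le2s$, where a double edge counts as a cycle of length $2$. Its alternate edges form two disjoint sets of $\ell$ codewords with the same prefixes and the same suffixes. Since $t\ge2s$, we can add to both sets the same $s-\ell$ codewords from outside the cycle. This gives two different sets of size $s$ with equal outputs, which is impossible. Hence there is no cycle of length at most $4k$.

As long as possible, delete a prefix of degree at most $D$ or a suffix of degree at most $1$. This removes at most $Dq^{N-m}+q^m=2q^m$ edges, so if $t>2q^m$ then a nonempty graph remains. From any of its prefixes start at least $(D+1)D^{k-1}>D^k$ non-backtracking walks of length $2k$. They end at different prefixes, since otherwise two of them would contain a cycle of length at most $4k$. Therefore $D^k<q^{N-m}$, that is, $(2k+1)\,m<(k+1)\,N$. This contradicts the choice of $m$.
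\end{proof}

\begin{thebibliography}{99}

\bibitem{cw81}
S.~C. Chang and J.~K. Wolf, ``On the $T$-user $M$-frequency noiseless multiple-access channel with and without intensity information,'' \emph{IEEE Trans. Inform. Theory}, vol.~27, no.~1, pp.~41--48, 1981.

\bibitem{dpvs}
A.~G. D'yachkov, N.~A. Polyanskii, I.~V. Vorobyev, and V.~Yu. Shchukin, ``Separable codes for the symmetric multiple-access channel,'' arXiv:1701.06085, 2017.

\bibitem{bs98}
D.~Boneh and J.~Shaw, ``Collusion-secure fingerprinting for digital data,'' \emph{IEEE Trans. Inform. Theory}, vol.~44, no.~5, pp.~1897--1905, 1998.

\bibitem{ssw01}
J.~N. Staddon, D.~R. Stinson, and R.~Wei, ``Combinatorial properties of frameproof and traceability codes,'' \emph{IEEE Trans. Inform. Theory}, vol.~47, no.~3, pp.~1042--1049, 2001.

\bibitem{b03}
S.~R. Blackburn, ``Frameproof codes,'' \emph{SIAM J. Discrete Math.}, vol.~16, no.~3, pp.~499--510, 2003.

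\bibitem{sh16}
V.~Yu. Shchukin, ``List decoding for a multiple access hyperchannel,'' \emph{Probl. Inf. Transm.}, vol.~52, no.~4, pp.~329--343, 2016.

\bibitem{gst21}
E.~Goldberg, C.~Shangguan, and I.~Tamo, ``Singleton-type bounds for list-decoding and list-recovery, and related results,'' arXiv:2112.05592, 2021.

\bibitem{bcpz26}
J.~Brakensiek, Y.~Chen, A.~Putterman, and Z.~Zhang, ``Bounds and limitations on codes achieving list recovery capacity,'' arXiv:2607.19576, 2026.

\bibitem{bc18}
B.~Bukh and D.~Conlon, ``Rational exponents in extremal graph theory,'' \emph{J. Eur. Math. Soc.}, vol.~20, no.~7, pp.~1747--1757, 2018.

\bibitem{nv05}
A.~Naor and J.~Verstra\"ete, ``A note on bipartite graphs without $2k$-cycles,'' \emph{Combin. Probab. Comput.}, vol.~14, no.~5--6, pp.~845--849, 2005.

\bibitem{h02}
S.~Hoory, ``The size of bipartite graphs with a given girth,'' \emph{J. Combin. Theory Ser. B}, vol.~86, no.~2, pp.~215--220, 2002.

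\end{thebibliography}

\end{document}
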